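\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\D}{\mathsf D}
\renewcommand{\H}{\mathsf H}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\R}{\mathsf R}
\newcommand{\X}{\mathsf X}
\newcommand{\BB}{\mathbb B}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
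\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Coarse rigidity of relative commutants via the energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kumar and Wirth recently showed that, under suitable weak containment assumptions, the deformation associated with a modular derivation on a $\sigma$-finite von Neumann algebra converges on the ultrapower relative commutant of every expected subalgebra without relatively amenable summands. We give a short proof of this theorem in full generality. Differentiating one matrix coefficient along the Markov semigroup produces a completely positive map, and Arveson's extension theorem turns this map into the required conditional expectation. The proof uses no carr\'e du champ estimates, Haagerup $L^p$-spaces, self-polar forms or Dixmier averaging.
\end{abstract}

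\section{Introduction}

Nonamenability of one object often forces rigidity of whatever commutes with it. For groups this is a one-line computation. Let $b$ be a $1$-cocycle of a discrete group with values in a tempered representation $\pi$, and let $G_1$, $G_2$ be commuting subgroups. Then $\pi(g)b(h)-b(h)=\pi(h)b(g)-b(g)$ for $g\in G_1$ and $h\in G_2$. If $b$ is unbounded on $G_2$, normalizing the vectors $b(h)$ yields almost invariant vectors for $G_1$, and so $G_1$ is amenable.

For tracial von Neumann algebras, the role of cocycles is played by closable derivations, which generate Markov semigroups \cite{Sau90,DL92,CS03}. The computation above breaks down, since the subalgebras of interest may meet the domain of the derivation only in the scalars. Peterson \cite{Pet09} overcame this problem with a bounded approximate derivation built from the resolvent, and Ozawa and Popa \cite{OP10b} made his estimate quantitative. Building on Wirth's theory of modular derivations \cite{Wir24}, Kumar and Wirth \cite{KW26} obtained a relative version for arbitrary $\sigma$-finite von Neumann algebras. It is the source of their fullness, primeness and solidity results, and the purpose of this article is to give a short proof of it.

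In the statement, $(\Phi_t)$ is the quantum Markov semigroup associated with $\delta$, $\H_{\Phi_t}$ is the Stinespring correspondence of $\Phi_t$, and $\theta_\alpha^{(2)}=\alpha(\alpha+\delta^\ast\bar\delta)^{-1}$. The remaining terminology is recalled in Sections~\ref{sec:prelim} and~\ref{sec:amenability}.

\begin{theorem}[{\cite[Theorem 8.8]{KW26}}]\label{thm:main}
Let $\M$ be a $\sigma$-finite von Neumann algebra, $\B\subseteq\M$ a unital von Neumann subalgebra and $\delta\colon\dom(\delta)\subseteq L^2(\M)\to\H$ a densely defined closable modular derivation. Suppose that
\begin{enumerate}[(a)]
\item ${}_\M\H_\M\prec{}_\M\K_\M$ for some $\langle\M,\B\rangle$-$\M$ correspondence $\K$,
\item for each $t>0$, ${}_\M(\H_{\Phi_t})_\B\prec{}_\M(\K_t)_\B$ for some $\langle\M,\B\rangle$-$\B$ correspondence $\K_t$.
\end{enumerate}
Then every von Neumann subalgebra $\Q\subseteq 1_\Q\M1_\Q$ with expectation has at least one of the following properties.
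\begin{enumerate}[(1)]
\item For some non-zero projection $p\in\mathcal Z(\Q'\cap1_\Q\M1_\Q)$, the algebra $p\Q$ is amenable relative to $\B$.
\item For every cofinal ultrafilter $\omega$ on a directed set, $(\theta_\alpha^{(2)})^\omega\to 1$ strongly on $L^2(\Q'\cap1_\Q\M^\omega1_\Q)$ as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

In \cite{KW26} it is assumed in addition that $\B$ lies in the fixed-point algebra $\Null(\bar\delta)$ of the semigroup and that $\K$ is a $\langle\M,\B\rangle$-$\langle\M,\B\rangle$ correspondence. We need neither assumption.

To our knowledge, the only previous proof is the original one, which has three stages. First, the Peterson--Ozawa--Popa estimate is extended to the nontracial setting by means of Haagerup $L^p$-spaces and the carr\'e du champ of $(\delta^\ast\bar\delta)^{1/2}$ \cite[Section 3]{KW26}. Second, a state on $\langle\M,\B\rangle$ satisfying a KMS relation is extracted, using a norm inequality for tensors $\sum_jx_j^\ast\otimes x_j^{\mathrm{op}}$, the Hahn--Banach theorem and Woronowicz's theorem on self-polar forms \cite[Section 8]{KW26}. Third, this state is converted into a conditional expectation with the help of the weak Dixmier property \cite[Section 4]{KW26}.

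Our proof needs none of these stages. Put $T_t=e^{-t\delta^\ast\bar\delta}$. The starting point is the energy identity
\begin{equation}\label{eq:energy}
\norm{\xi}^2-\norm{T_s\xi}^2=2\int_0^s\norm{\bar\delta T_t\xi}^2\,dt,\qquad \xi\in L^2(\M),
\end{equation}
which follows from the spectral theorem. By the product rule, a smooth element of $\M$ can be inserted into all three inner products at the cost of an error of order $\sqrt s$. In the ultrapower this gives the following statement, which holds without any assumption on $\H$.

\begin{proposition}[Proposition \ref{prop:transfer}]
Let $\X\subseteq L^2(\M^\omega)$ be the orthogonal complement of the space of vectors on which $T_t^\omega$ converges to the identity as $t\to0$. Then $\X$ is an $\M$-$\M$ correspondence. Moreover, there is a unital completely positive map $\BB(\H)\to\BB(\X)$ that preserves right $\M$-linearity and sends the left action of $\Phi_t(x)$ on $\H$ to its left action on $\X$, for all $x\in\M$ and $t>0$.
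\end{proposition}

Assumptions (a) and (b) each supply one more completely positive map. Composing the three maps and letting $t\to0$ extends the left action of $\M$ on $\X$ to $\langle\M,\B\rangle$. If (2) fails, a sum of compressions of this extension is the conditional expectation required in (1).

The individual tools have a history. The right side of \eqref{eq:energy} is the $L^2$ form of the Littlewood--Paley--Stein square function \cite{Ste70}; see \cite{JM10} for noncommutative semigroups. Turning weak containment into a completely positive extension of the left action is a standard device \cite{AD95,Iso19}, and it is applied to derivations in \cite[Section 5]{OP10b}. Completely positive maps built from derivations on tracial algebras also occur in \cite[Section 5]{CIW21} and \cite[Section 7]{DP23}. Our passage from smooth elements to all of $\M$ by composing with $\Phi_t$ is akin to \cite[Lemma 7.10]{DP23} and to the use of resolvent maps in \cite{Pet09,KW26}. The overall strategy of transporting central vectors into $\H$ is the spectral gap argument of Peterson \cite{Pet09} and Popa \cite{Pop07}. What we add is the observation that the square function can replace the approximate derivation, and that the rest of the proof then reduces to composing completely positive maps.

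Section~\ref{sec:prelim} fixes notation and states the results we quote; no result of \cite{KW26} is among them. Section~\ref{sec:technical} contains the analytic part of the proof. Section~\ref{sec:amenability} gives a criterion for relative amenability, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Correspondences and completely positive maps}

Throughout, $\M$ is a $\sigma$-finite von Neumann algebra acting on its standard Hilbert space $L^2(\M)$, with conjugation $J$ and right action $\xi y=Jy^\ast J\xi$. The positive vector representing a normal state $\phi$ is written $\phi^{1/2}$. Inner products are linear in the second variable, and ucp stands for unital completely positive.

An $\M$-$\N$ correspondence is a Hilbert space $\H$ with commuting normal unital left and right actions, denoted by $\lambda_\H(x)\xi=x\xi$ and $\rho_\H(y)\xi=\xi y$. We write $\BB(\H_\N)=\rho_\H(\N)'$ for the algebra of right $\N$-linear operators. In particular, $\langle\M,\B\rangle=\BB(L^2(\M)_\B)\supseteq\M$ is the basic construction. Weak containment ${}_\M\H_\N\prec{}_\M\K_\N$ means that $\lambda_\K(x)\rho_\K(y)\mapsto\lambda_\H(x)\rho_\H(y)$ extends to a $\ast$-homomorphism on $C^\ast(\lambda_\K(\M),\rho_\K(\N))$. The Stinespring correspondence $\H_\Phi$ of a normal ucp map $\Phi\colon\M\to\M$ comes with a right $\M$-linear isometry $V\colon L^2(\M)\to\H_\Phi$ such that $\Phi(x)=V^\ast\lambda_{\H_\Phi}(x)V$.

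We use the following textbook facts \cite[Chapter 1]{BO08}, \cite[Theorem IX.4.2]{Tak03}.
\begin{itemize}
\item (Arveson) A ucp map from a unital $C^\ast$-subalgebra of $\BB(\K)$ to $\BB(\H)$ has a ucp extension to $\BB(\K)$.
\item (Choi) If a ucp map $\Theta$ is multiplicative on a $\ast$-subalgebra $C$, then $\Theta(cS)=\Theta(c)\Theta(S)$ and $\Theta(Sc)=\Theta(S)\Theta(c)$ for $c\in C$ and all $S$. Hence $\Theta(C')\subseteq\Theta(C)'$.
\item The completely positive contractions from a $C^\ast$-algebra to a von Neumann algebra form a compact set in the topology of pointwise $\sigma$-weak convergence. Cluster points of maps refer to this topology.
\item (Takesaki) A von Neumann subalgebra is invariant under the modular group of a faithful normal state if and only if it is the range of a faithful normal conditional expectation preserving that state.
\end{itemize}

\subsection{Modular derivations and their semigroups}

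Let $\phi$ be a faithful normal state on $\M$ with modular operator $\Delta$ and modular group $\sigma$. A \emph{Tomita correspondence} is an $\M$-$\M$ correspondence $\H$ equipped with an anti-unitary involution $\mathcal J$ and a strongly continuous unitary group $(\mathcal U_t)$ commuting with $\mathcal J$, such that $\mathcal J(x\xi y)=y^\ast(\mathcal J\xi)x^\ast$ and $\mathcal U_t(x\xi y)=\sigma_t(x)(\mathcal U_t\xi)\sigma_t(y)$.

Let $\A\subseteq\M$ be a unital $\ast$-algebra of entire analytic elements that is invariant under $\sigma_z$ for all $z\in\mathbb C$. A linear map $\delta$ from $\A\phi^{1/2}=\phi^{1/2}\A$ to $\H$ is a \emph{modular derivation} if it intertwines $J$ with $\mathcal J$ and $\Delta^{iz}$ with $\mathcal U_z$, and if
\begin{equation}\label{eq:product}
\delta(x\phi^{1/2}y)=x\,\delta(\phi^{1/2}y)+\delta(x\phi^{1/2})\,y
\end{equation}
for $x,y\in\A$. From now on we fix such a $\delta$ and assume that it is densely defined and closable. The algebra $\A''$ is $\sigma$-invariant and has $\phi^{1/2}$ as a cyclic vector, so $\A''=\M$ by Takesaki's theorem. Put $L=\delta^\ast\bar\delta$ and $T_t=e^{-tL}$.

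The only result on derivations that we quote is the following one, on which \cite{KW26} is built as well. Its tracial case goes back to \cite{Sau90,DL92}.

\begin{theorem}[{Wirth \cite[main theorem and Proposition 4.6]{Wir24}}]\label{thm:wirth}\leavevmode
\begin{enumerate}[(i)]
\item There is a pointwise $\sigma$-weakly continuous semigroup $(\Phi_t)_{t\geq0}$ of normal ucp maps on $\M$ such that $T_t(x\phi^{1/2})=\Phi_t(x)\phi^{1/2}$ for $x\in\M$.
\item Let $\mathfrak A$ be the set of vectors $a=x\phi^{1/2}$ with $x\in\M$ entire analytic and $\Delta^{iz}a\in\dom(\bar\delta)$ for all $z\in\mathbb C$. If $x\phi^{1/2},\phi^{1/2}y\in\mathfrak A$, then $x\phi^{1/2}y\in\dom(\bar\delta)$ and \eqref{eq:product} holds for $\bar\delta$.
\end{enumerate}
\end{theorem}

Since $\bar\delta J=\mathcal J\bar\delta$, the operator $T_t$ commutes with $J$, and therefore $T_t(\phi^{1/2}y)=\phi^{1/2}\Phi_t(y)$ for $y\in\M$. Our space of smooth elements is
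\[
\D=\{x\in\M\mid x\phi^{1/2},\,x^\ast\phi^{1/2}\in\dom(\bar\delta)\}.
\]
It contains $\A$. It also contains $\Phi_t(\M)$ for $t>0$, because $T_t$ takes values in $\dom(L)$.

\subsection{The Ocneanu ultrapower}\label{subsec:ultrapower}

Let $\omega$ be a cofinal ultrafilter on a directed set $I$. Let $\mathcal I_\omega\subseteq\ell^\infty(I,\M)$ consist of the nets that tend to $0$ $\ast$-strongly along $\omega$, and let $\mathcal M^\omega$ consist of the bounded nets that multiply $\mathcal I_\omega$ into itself from both sides. The quotient $\M^\omega=\mathcal M^\omega/\mathcal I_\omega$ is a von Neumann algebra containing $\M$ as a von Neumann subalgebra with expectation.

We use the usual description of its standard form (\cite[Section 3]{AH14}, \cite[Section 2]{HI17}). The space $L^2(\M^\omega)$ is a closed subspace of the Hilbert space ultrapower $L^2(\M)^\omega$ and contains $L^2(\M)$ as the constant nets. Both actions of $\M^\omega$ are computed coordinatewise, and $\M^\omega\phi^{1/2}$ and $\phi^{1/2}\M^\omega$ are dense in $L^2(\M^\omega)$. For $S\in\BB(L^2(\M))$, we write $S^\omega$ for the operator $(\xi_i)^\omega\mapsto(S\xi_i)^\omega$ on $L^2(\M)^\omega$.

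Let $\Q\subseteq1_\Q\M1_\Q$ be with expectation and put $\N=\Q'\cap1_\Q\M^\omega1_\Q$. The space $L^2(\N)$ in Theorem~\ref{thm:main} is $\overline{\N\psi^{1/2}}=\overline{\psi^{1/2}\N}$, where $\psi$ is a faithful normal state on $1_\Q\M1_\Q$ whose modular group preserves $\Q$. We will prove convergence on all vectors $\xi d$ with $\xi\in L^2(\M)1_\Q$ and $d\in\N$. Thus the choice of $\psi$ is irrelevant, and no relation between $\psi$ and $\phi$ is assumed.

\section{Main technical lemmas}\label{sec:technical}

We begin with two routine lemmas. The first removes the analyticity assumption from the product rule by Gaussian smoothing; compare \cite[Lemma 3.6]{KW26}.

\begin{lemma}\label{lem:product}
If $x,y\in\M$ and $x\phi^{1/2},\phi^{1/2}y\in\dom(\bar\delta)$, then $x\phi^{1/2}y\in\dom(\bar\delta)$ and \eqref{eq:product} holds for $\bar\delta$.
\end{lemma}

\begin{proof}
Let $x_n=\sqrt{n/\pi}\int_{\mathbb R}e^{-nt^2}\sigma_t(x)\,dt$ and define $y_n$ in the same way. These are bounded sequences of entire analytic elements converging $\ast$-strongly to $x$ and $y$. The graph of $\bar\delta$ is invariant under $\Delta^{it}\oplus\mathcal U_t$, so $(\Delta^{it})$ is a strongly continuous unitary group on $\dom(\bar\delta)$ with the graph norm. The vectors $x_n\phi^{1/2}$ and $\phi^{1/2}y_n$ are the Gaussian averages of $x\phi^{1/2}$ and $\phi^{1/2}y$ for this group. Hence they belong to $\mathfrak A$ and converge to $x\phi^{1/2}$ and $\phi^{1/2}y$ in the graph norm. Apply Theorem~\ref{thm:wirth}(ii) to $x_n,y_n$ and let $n\to\infty$, using that the actions on $\H$ are normal and that $\bar\delta$ is closed.
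\end{proof}

For the rest of this section, fix a cofinal ultrafilter $\omega$.

\begin{lemma}\label{lem:F}
The operators $T_t^\omega$ leave $L^2(\M^\omega)$ invariant, and their restrictions converge strongly to a projection $F\in\BB(L^2(\M^\omega))$ as $t\searrow0$. If $F\xi=\xi$, then $(\theta_\alpha^{(2)})^\omega\xi\to\xi$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Let $(y_i)\in\mathcal M^\omega$ and $(z_i)\in\mathcal I_\omega$. Since $\norm{z_iT_t(\phi^{1/2}w)}\leq\norm{z_i\phi^{1/2}}\norm{w}$ for $w\in\M$, the bounded operator $(\xi_i)^\omega\mapsto(z_iT_t\xi_i)^\omega$ vanishes on $\phi^{1/2}\M^\omega$, hence on $L^2(\M^\omega)$. In particular, $z_i\Phi_t(y_i)\phi^{1/2}\to0$ along $\omega$. Trivially, $\Phi_t(y_i)z_i\phi^{1/2}\to0$ as well. The same holds for $(y_i^\ast)$ and $(z_i^\ast)$, so $(\Phi_t(y_i))\in\mathcal M^\omega$. This proves the invariance.

The positive contractions $T_t^\omega$ increase as $t\searrow0$, so their restrictions have a strong limit $F\geq0$. From $T_t^\omega T_t^\omega=T_{2t}^\omega$ we get $F^2=F$. Finally, $e^{-r}\leq(1+r)^{-1}$ for $r\geq0$ gives $T_{1/\alpha}\leq\theta_\alpha^{(2)}\leq1$. If $F\xi=\xi$, then
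\[
\norm{\xi-(\theta_\alpha^{(2)})^\omega\xi}^2\leq\langle\xi,\xi-(\theta_\alpha^{(2)})^\omega\xi\rangle\leq\langle\xi,\xi-T_{1/\alpha}^\omega\xi\rangle\longrightarrow0.\qedhere
\]
\end{proof}

Let $s>0$. By \eqref{eq:energy}, the formula $(G_s\xi)(t)=\sqrt2\,\bar\delta T_t\xi$ defines a contraction $G_s\colon L^2(\M)\to L^2(0,s)\otimes\H$. Hence $\Theta_s(S)=G_s^\ast(1\otimes S)G_s$ is a completely positive contraction from $\BB(\H)$ to $\BB(L^2(\M))$, and
\[
\langle\xi,\Theta_s(S)\xi\rangle=2\int_0^s\langle\bar\delta T_t\xi,S\,\bar\delta T_t\xi\rangle\,dt.
\]
The next lemma is the key estimate.

\begin{lemma}\label{lem:energy}
Let $x\in\D$, $y\in\M$ and $c=\norm{\bar\delta(x\phi^{1/2})}+\norm{\bar\delta(x^\ast\phi^{1/2})}$. For $\xi=\phi^{1/2}y$ and $\eta=y\phi^{1/2}$ we have
\begin{align*}
\bigl|\langle\xi,x\xi\rangle-\langle T_s\xi,xT_s\xi\rangle-\langle\xi,\Theta_s(\lambda_\H(x))\xi\rangle\bigr|&\leq c\sqrt s\,\norm{y}^2,\\
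\bigl|\langle\eta,\eta x\rangle-\langle T_s\eta,(T_s\eta)x\rangle-\langle\eta,\Theta_s(\rho_\H(x))\eta\rangle\bigr|&\leq c\sqrt s\,\norm{y}^2.
\end{align*}
\end{lemma}

\begin{proof}
Put $y_t=\Phi_t(y)$ and $\xi_t=T_t\xi=\phi^{1/2}y_t$. For $t>0$ we have $\xi_t\in\dom(L)$, and Lemma~\ref{lem:product} applies to $x\xi_t$ and $x^\ast\xi_t$. Thus
\begin{align*}
-\frac{d}{dt}\langle\xi_t,x\xi_t\rangle
&=\langle L\xi_t,x\xi_t\rangle+\langle x^\ast\xi_t,L\xi_t\rangle\\
&=\langle\bar\delta\xi_t,\bar\delta(x\xi_t)\rangle+\langle\bar\delta(x^\ast\xi_t),\bar\delta\xi_t\rangle\\
&=2\langle\bar\delta\xi_t,x\,\bar\delta\xi_t\rangle
+\langle\bar\delta\xi_t,\bar\delta(x\phi^{1/2})y_t\rangle
+\langle\bar\delta(x^\ast\phi^{1/2})y_t,\bar\delta\xi_t\rangle.
\end{align*}
The sum of the last two terms has modulus at most $c\norm{y}\norm{\bar\delta\xi_t}$. By Cauchy--Schwarz and \eqref{eq:energy}, $\int_0^s\norm{\bar\delta\xi_t}\,dt\leq\sqrt s\,\norm{\xi}\leq\sqrt s\,\norm{y}$. Integration over $(0,s)$ gives the first inequality. The second is the first for $x^\ast$ and $y^\ast$, transported by $J$ and $\mathcal J$.
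\end{proof}

\begin{proposition}\label{prop:transfer}
The projection $F$ commutes with both actions of $\M$, so that $\X=(1-F)L^2(\M^\omega)$ is an $\M$-$\M$ correspondence. There is a ucp map $\Theta\colon\BB(\H)\to\BB(\X)$ such that
\[
\Theta(\BB(\H_\M))\subseteq\BB(\X_\M)\qquad\text{and}\qquad\Theta(\lambda_\H(x))=\lambda_\X(x)\quad\text{for }x\in\D.
\]
\end{proposition}

\begin{proof}
Write $\lambda$, $\rho$ for the actions of $\M$ on $L^2(\M^\omega)$. Compress the maps $S\mapsto\Theta_s(S)^\omega$ to $L^2(\M^\omega)$, and let $\Theta\colon\BB(\H)\to\BB(L^2(\M^\omega))$ be a cluster point as $s\searrow0$. We claim that
\begin{equation}\label{eq:Theta}
\Theta(\lambda_\H(x))=\lambda(x)-F\lambda(x)F,\qquad\Theta(\rho_\H(x))=\rho(x)-F\rho(x)F
\end{equation}
for $x\in\D$. The bounds in Lemma~\ref{lem:energy} depend on $y$ only through $\norm{y}$, so they pass to the limit along $\omega$. Letting $s\searrow0$ afterwards, we see that the two sides of the first identity have the same quadratic form on $\phi^{1/2}\M^\omega$, and those of the second on $\M^\omega\phi^{1/2}$. Both subspaces are dense, which proves \eqref{eq:Theta}.

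In particular, $\Theta(1)=1-F$. Since $\Theta$ is positive, this forces $F\Theta(S)=\Theta(S)F=0$ for all $S$. Multiplying \eqref{eq:Theta} by $F$ on either side, we obtain $F\lambda(x)=F\lambda(x)F=\lambda(x)F$ for $x\in\D$, and likewise for $\rho$. As $\D$ is $\sigma$-weakly dense and the actions are normal, $F$ commutes with $\lambda(\M)$ and $\rho(\M)$.

We may now view $\Theta$ as a ucp map into $\BB(\X)$, and \eqref{eq:Theta} says that $\Theta\circ\lambda_\H=\lambda_\X$ and $\Theta\circ\rho_\H=\rho_\X$ on $\D$. Hence $\Theta$ is multiplicative on the $\ast$-algebra $\rho_\H(\A)$. By Choi's theorem, it maps $\BB(\H_\M)$ into $\rho_\X(\A)'=\BB(\X_\M)$.
\end{proof}

\section{On relative amenability and extensions of left actions}\label{sec:amenability}

Fix a unital von Neumann subalgebra $\B\subseteq\M$ and put $\P=\langle\M,\B\rangle$.

\begin{definition}[{cf.\ \cite{OP10a,Iso19}}]
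Let $p\in\M$ be a projection. A von Neumann subalgebra $\N\subseteq p\M p$ with expectation is \emph{amenable relative to $\B$} if every faithful normal conditional expectation $p\M p\to\N$ extends to a norm-one projection $p\P p\to\N$.
\end{definition}

In \cite{KW26} the extension is required for one given expectation. We ask for all of them, so that our conclusion covers every such choice.

\begin{definition}
An $\M$-$\N$ correspondence $\mathsf Y$ is \emph{extendable} if $\lambda_{\mathsf Y}$ extends to a ucp map $\P\to\BB(\mathsf Y_\N)$.
\end{definition}

This is a form of the left injectivity studied in \cite{AD95,Iso19}. The following lemma is well known.

\begin{lemma}\label{lem:arveson}
If ${}_\M\mathsf Y_\N\prec{}_\M\K_\N$ for a $\P$-$\N$ correspondence $\K$, then $\mathsf Y$ is extendable.
\end{lemma}

\begin{proof}
By Arveson's theorem, the $\ast$-homomorphism given by the weak containment extends to a ucp map $\Gamma\colon\BB(\K)\to\BB(\mathsf Y)$. By Choi's theorem, $\Gamma$ maps $\BB(\K_\N)$ into $\BB(\mathsf Y_\N)$. Compose $\Gamma$ with the left action of $\P$ on $\K$.
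\end{proof}

\begin{proposition}\label{prop:amenable}
Let $\X$ be an extendable $\M$-$\M$ correspondence and let $\Q\subseteq1_\Q\M1_\Q$ be with expectation. Suppose that there is a non-zero bounded operator $W\colon L^2(\M)1_\Q\to\X$ that is left $\M$-linear and right $\Q$-linear. Then $p\Q$ is amenable relative to $\B$ for some non-zero projection $p\in\mathcal Z(\Q'\cap1_\Q\M1_\Q)$.
\end{proposition}

\begin{proof}
The $\M$-$\Q$ bimodular operators on $L^2(\M)1_\Q$ are the right multiplications by elements of $\R=\Q'\cap1_\Q\M1_\Q$. After replacing $W$ by its polar part, we therefore have $W^\ast W\xi=\xi e$ for a non-zero projection $e\in\R$. Let $p$ be the central support of $e$ in $\R$, and choose partial isometries $u_k\in\R$ with $u_k^\ast u_k\leq e$ and $\sum_ku_ku_k^\ast=p$. The operators $W_k\colon\xi\mapsto W(\xi u_k)$ are $\M$-$\Q$ bimodular and satisfy
\begin{equation}\label{eq:partition}
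\sum_kW_k^\ast W_k\xi=\sum_k\xi u_keu_k^\ast=\xi p.
\end{equation}

The inclusion $p\Q\subseteq p\M p$ is with expectation. Indeed, let $\psi$ be a faithful normal state on $1_\Q\M1_\Q$ whose modular group preserves $\Q$. This group preserves $\R$ and restricts to the modular group of $\psi|_\R$, so it fixes $p$. Hence $p\Q$ is invariant under the modular group of $\psi|_{p\M p}$, and Takesaki's theorem applies.

Now let $E\colon p\M p\to p\Q$ be any faithful normal conditional expectation. It induces a right $p\Q$-linear isometry $v\colon L^2(p\Q)\to L^2(p\M p)=pL^2(\M)p$ with $v^\ast xv=E(x)$ for $x\in p\M p$. Let $\Psi\colon\P\to\BB(\X_\M)$ be a ucp extension of $\lambda_\X$ and define
\[
\widetilde E(S)=\sum_k(W_kv)^\ast\,\Psi(S)\,(W_kv),\qquad S\in p\P p.
\]
By \eqref{eq:partition}, $\sum_k(W_kv)^\ast(W_kv)=1$, so the sum converges strongly and $\widetilde E$ is a completely positive contraction. Its values commute with the right action of $p\Q$ on $L^2(p\Q)$, hence they lie in $p\Q$. For $x\in p\M p$, the left $\M$-linearity of $W_k$ and \eqref{eq:partition} give
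\[
\widetilde E(x)=\sum_kv^\ast W_k^\ast W_k\,xv=v^\ast xv=E(x).
\]
Thus $\widetilde E$ is a norm-one projection onto $p\Q$ that extends $E$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that (1) fails. Fix a cofinal ultrafilter $\omega$, and let $F$, $\X$ and $\Theta$ be as in Proposition~\ref{prop:transfer}. We first show that $\X$ is extendable.

By (a), (b) and Lemma~\ref{lem:arveson}, the left actions of $\M$ on $\H$ and $\H_{\Phi_t}$ extend to ucp maps $\Lambda\colon\P\to\BB(\H_\M)$ and $\Lambda_t\colon\P\to\BB((\H_{\Phi_t})_\B)$. The Stinespring isometry $V_t\colon L^2(\M)\to\H_{\Phi_t}$ is right $\B$-linear, so $\widetilde\Phi_t=V_t^\ast\Lambda_t(\cdot)V_t$ is a ucp map $\P\to\P$ that extends $\Phi_t$. Consider the composition
\[
\Psi_t\colon\P\xrightarrow{\ \widetilde\Phi_t\ }\P\xrightarrow{\ \Lambda\ }\BB(\H_\M)\xrightarrow{\ \Theta\ }\BB(\X_\M).
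\]
For $x\in\M$ and $t>0$ we have $\Phi_t(x)\in\D$, and therefore $\Psi_t(x)=\lambda_\X(\Phi_t(x))$. Since $\lambda_\X$ is normal, this converges $\sigma$-weakly to $\lambda_\X(x)$ as $t\searrow0$. Hence any cluster point of $(\Psi_t)$ as $t\searrow0$ is a ucp extension of $\lambda_\X$ with values in $\BB(\X_\M)$.

Now let $d\in\Q'\cap1_\Q\M^\omega1_\Q$. The bounded operator
\[
W\colon L^2(\M)1_\Q\to\X,\qquad W\xi=(1-F)(\xi d),
\]
is left $\M$-linear and right $\Q$-linear, because $d$ commutes with $\Q$ and $F$ is $\M$-bimodular. As (1) fails, Proposition~\ref{prop:amenable} gives $W=0$. Thus $F$ fixes $\xi d$ for all $\xi\in L^2(\M)1_\Q$ and all such $d$. The closed span of these vectors contains $L^2(\Q'\cap1_\Q\M^\omega1_\Q)$, as noted in Subsection~\ref{subsec:ultrapower}. Now (2) follows from Lemma~\ref{lem:F}.
\end{proof}

\begin{remark}\label{rem:b}
Assumption (b) was used only to extend each $\Phi_t$ to a ucp map on $\langle\M,\B\rangle$. The extensions need not be normal and need not form a semigroup.
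\end{remark}

When $\B$ is amenable, assumption (b) can therefore be omitted.

\begin{corollary}\label{cor:amenable}
Let $\M$, $\B$ and $\delta$ be as in Theorem~\ref{thm:main}, but assume only that \textup{(a)} holds and that $\B$ is amenable. If $\Q\subseteq1_\Q\M1_\Q$ is with expectation and has no non-zero amenable direct summand, then \textup{(2)} holds.
\end{corollary}

\begin{proof}
The algebra $\P=(J\B J)'$ is injective, so each $\Phi_t$ extends to a ucp map on $\P$. By Remark~\ref{rem:b}, (1) or (2) holds. In case (1), the algebra $p\Q$ is the range of a norm-one projection on $p\P p$ and is therefore amenable. This is impossible, since $p\Q$ is isomorphic to a non-zero direct summand of $\Q$.
\end{proof}

For $\B=\mathbb C$ and $\K=L^2(\M)\otimes L^2(\M)$, this gives \cite[Corollary 8.11]{KW26}. For amenable $\B$ and unital $\Q$, take $\K=L^2(\M)\otimes_\B\K_0\otimes_\B L^2(\M)$ with an arbitrary $\B$-$\B$ correspondence $\K_0$. Since $(\Q'\cap\M)^\omega\subseteq\Q'\cap\M^\omega$, Corollary~\ref{cor:amenable} then says that $\Q'\cap\M$ is coarsely rigid relative to $\B$, which is \cite[Theorem 1.2]{KW26}.

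\end{document}
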